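# Late time relaxation in large $N$ singlet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free large $N$ singlet models on a sphere show several signatures of bulk black holes at high temperature, but their correlation functions return to their initial values after one AdS period. We show that this recurrence disappears in the interacting three dimensional scalar vector models dual to the same higher spin gravity. These are the critical model and the model with a marginal sextic coupling, which may be arbitrarily weak. At temperatures of order $\sqrt N$ we obtain the scalar two-point function on the sphere explicitly, for every fixed angular momentum $\ell$. The evanescent modes form a continuum filling $|\omega|<\ell$, and for $\ell\geq2$ the response to a perturbation decays as $t^{-3}$ with a calculable coefficient. Exactly one oscillation survives. It has $\ell=1$, and its amplitude is the smallest allowed by conformal symmetry, which identifies it as the rigid motion of a bulk object about the center of AdS.

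## 1 Introduction

In gauge/gravity duality, a black hole shows up as the decay of thermal correlation functions of a field theory on a sphere [1]. Since the volume is finite, lasting decay requires a continuous spectrum to emerge at large $N$. This has been argued to happen in matrix theories at any non-zero 't Hooft coupling [2], and it underlies the algebraic description of horizons [3]. Vector models dual to higher spin gravity [4] are simple enough for the question to be settled by calculation. Their singlet sector has a phase transition at $T_c\sim\sqrt N$ in units of the radius of the sphere [5].

Amado, Sundborg, Thorlacius and Wintergerst [6] studied time dependent correlators in free singlet models. They found evanescent modes, a feature of black hole backgrounds [7, 8], whenever the eigenvalue distribution of the thermal holonomy is not flat. In even boundary dimensions they also found an interval of exponential decay. That interval ends at $t\sim(\log T)/T$ and is absent in three dimensions, the dimension relevant to [4]. In every dimension the correlator recurs exactly at $t=2\pi$. Later work on the free models examined relaxation at times short compared with the radius [9], and operator mixing [10].

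For interacting vector models, the thermodynamics on the sphere is well understood [5, 11–13], as are real time correlators in flat space [14–16]. In flat space, however, even a free field has a continuous spectrum. These results leave open what happens at fixed angular momentum after many light crossing times. High temperature is not sufficient for decay, as the free model shows, and interactions could produce undamped collective modes of their own.

We answer this question for the sextic and critical $U(N)$ singlet models on $\mathbb R\times S^2$. We take $N\to\infty$ with $T/\sqrt N$, $\ell$ and $t$ fixed, and then consider large $t$. As in [6], we work at leading order in the $1/N$ expansion. The following results hold for every value of $T/\sqrt N>0$, on both sides of the phase transition.

1. The scalar retarded correlator is given by the single integral in Eqs. (3.9) and (3.10). Its spectral density is continuous and strictly positive for $0<\omega<\ell$, and vanishes for $\omega>\ell$. The normal modes of AdS have left the spectrum.
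2. For $\ell\geq2$ there are no undamped or unstable oscillations, and no recurrences.
   - (a) The response function decays as $t^{-3}$, Eq. (5.4).
   - (b) The symmetrized correlator approaches a constant as $t^{-2}$, Eq. (5.6). The constant vanishes for odd $\ell$.
3. For $\ell=1$ there is in addition one undamped mode, at $\omega=1$. Such a mode is required by conformal symmetry [17], and we show that the symmetry accounts for its entire weight, Eq. (6.4).

The mechanism is Landau damping, and our search for collective modes follows the stability analysis of collisionless plasmas [18]. What is special here is that the gap equation turns the inverse correlator into a sum of terms whose signs can be read off for all $\ell$ at once.

Section 2 describes the models and their thermal saddle points, which are largely known. The correlator is derived in Section 3 and its spectrum is determined in Section 4. Section 5 treats the time dependence and Section 6 the dipole mode. Section 7 discusses the bulk interpretation and the limits of validity. Three appendices contain the remaining derivations and a consistency check.

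## 2 Eigenvalue distributions and thermal masses

We consider a scalar $\Phi$ in the fundamental representation of $U(N)$, on a unit two-sphere times a thermal circle of length $\beta=1/T$. The singlet constraint is imposed by integrating over the holonomy around the circle. Its eigenvalues $e^{i\lambda}$ have an even density $\rho(\lambda)$ with moments $\rho_r=\int d\lambda\,\rho(\lambda)\cos r\lambda$.

### 2.1 Sextic and critical models

The *sextic model* has the interaction $\eta(\Phi^\dagger\Phi)^3/3N^2$. With auxiliary fields $\sigma$ and $u$, its action is

$$
S=\int d^3x\left[|D\Phi|^2+\left(\tfrac14+\sigma\right)\Phi^\dagger\Phi+N\left(\tfrac13\eta u^3-\sigma u\right)\right].\tag{2.1}
$$

The coupling is marginal at large $N$, and we take it in the stable range $0<\eta<16\pi^2$ [19]. At $\eta=0$ this is the $d=3$ vector model of [6]. The *critical model* is obtained by dropping the terms containing $u$. In the bulk, all these theories differ only in the boundary condition on the scalar field [4, 20].

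At the homogeneous saddle point $\sigma=m^2$. The one-particle energies and the holonomy averaged occupation numbers $n_j=n(\beta E_j)$ are given by

$$
E_j=\sqrt{p_j^2+m^2},\quad p_j=j+\tfrac12,\qquad n(x)=\int\frac{d\lambda\,\rho(\lambda)}{e^{x-i\lambda}-1}=\sum_{r\geq1}\rho_r e^{-rx}.\tag{2.2}
$$

The renormalized expectation value of $\Phi^\dagger\Phi/N$ is [5]

$$
u=\frac1{4\pi}\sum_{j\geq0}\left[\frac{p_j(1+2n_j)}{E_j}-1\right].\tag{2.3}
$$

The gap equation is $m^2=\eta u^2$ in the sextic model and $u=0$ in the critical model. The eigenvalue density minimizes

$$
\sum_{r\geq1}\frac1r\left(\rho_r^2-2\rho_r\int d\nu(x)\,e^{-rx}\right),\qquad d\nu(x)=\frac1N\sum_j(2j+1)\,\delta(x-\beta E_j)\,dx,\tag{2.4}
$$

subject to $\rho\geq0$ [5, 6].

### 2.2 High temperatures

The limit of interest is

$$
N\to\infty,\qquad b=T/\sqrt N\ \text{ fixed}.\tag{2.5}
$$

With $\mu=\beta m$, the measure becomes $d\nu=2b^2x\,dx$ on $x>\mu$, and Eq. (2.3) becomes $4\pi\beta u=-\mu+2\int_\mu^\infty n\,dx$. For both models the gap equation then reads

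$$
2\int_\mu^\infty dx\,n(x)=\kappa\mu,\qquad
\kappa=\begin{cases}1+4\pi/\sqrt\eta&\text{sextic},\\ 1&\text{critical}.\end{cases}\tag{2.6}
$$

The only properties of the occupation number that we need are

$$
n'(x)<0\ \text{ for } x>0,\qquad n^{(p)}(x)=O(e^{-x})\ \text{ as }x\to\infty\text{, for all }p\geq0,\tag{2.7}
$$

and analyticity for $\mathrm{Re}\,x>0$. Analyticity and decay follow from $|\rho_r|\leq1$. Monotonicity is shown for both phases in Appendix A.

In particular $n>0$. This excludes the branch $u=-m/\sqrt\eta$ of the sextic model, for which $\kappa$ would be negative. The left hand side of Eq. (2.6) is continuous in $\mu$, positive at $\mu=0$, and tends to zero at large $\mu$. A solution therefore exists for every $b>0$, and any solution has $\mu>0$. The thermal mass is thus of order $T$.

## 3 Time dependent correlators

We study the scalar singlet primary $\mathcal O$. In the sextic model it is $\Phi^\dagger\Phi/\sqrt N$, the operator used in [6], with dimension $\Delta=1$. In the critical model it is $\sqrt N\sigma$, with $\Delta=2$. Writing $\mathcal O_\ell=\int_{S^2}Y_{\ell0}\,\mathcal O$, we define

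$$
G_\ell(t)=i\Theta(t)\langle[\mathcal O_\ell(t),\mathcal O_\ell(0)]\rangle,\qquad G_\ell(z)=\int dt\,e^{izt}G_\ell(t),\quad \mathrm{Im}\,z>0.\tag{3.1}
$$

The building block is the Wick contraction of two bilinears, evaluated in Appendix B:

$$
\Pi_\ell(z)=\sum_{j,j'}\frac{W_{\ell jj'}}{2E_jE_{j'}}\left[\frac{(1+n_j+n_{j'})(E_j+E_{j'})}{(E_j+E_{j'})^2-z^2}+\frac{(n_j-n_{j'})(E_{j'}-E_j)}{(E_{j'}-E_j)^2-z^2}\right],\tag{3.2}
$$

$$
W_{\ell jj'}=\frac{(2j+1)(2j'+1)}{4\pi}\begin{pmatrix}j&j'&\ell\\0&0&0\end{pmatrix}^2 .\tag{3.3}
$$

The first term describes pair creation. The second describes transitions of thermal particles from level $j$ to level $j'$.

To second order around the saddle, the effective action for each mode is $N(-\frac12\Pi_\ell\,\delta\sigma^2-\delta\sigma\,\delta u+\eta u\,\delta u^2)$. Only the first term is present in the critical model. Fluctuations of the holonomy are constant in space and Euclidean time, so they mix only with the constant mode, which we do not need. Inverting the quadratic form and continuing in frequency gives

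$$
G_\ell(z)=g-\frac{Z}{D_\ell(z)},\qquad D_\ell(z)=g+\Pi_\ell(z).\tag{3.4}
$$

In the sextic model $g=1/(2\eta u)$ and $Z=g^2$. In the critical model $g=0$ and $Z=1$. In both cases $g=u/(2m^2)=(\kappa-1)/(8\pi m)$.

### 3.1 Free fields and low temperatures: Recurrences

As $\eta\to0$, Eq. (3.4) reduces to $G_\ell=\Pi_\ell$ with $E_j=j+\frac12$. The pair term then has poles at the AdS normal frequencies $\ell+1,\ell+3,\dots$. The transition term has poles at $\ell,\ell-2,\dots$, below the lowest normal frequency. These are the finite volume counterparts of the evanescent modes of [6]. All frequencies are integers, which is why the free correlator is periodic at every temperature.

At $T=O(1)$, the quantities $n_j$ and $u$ are of order $1/N$. The sextic model then has the same leading correlator as the free model, with normal modes only.

### 3.2 High temperatures

Now take the limit (2.5) at fixed $\ell$ and $z$. The sums are dominated by $j\sim T$, while $k=j'-j$ is restricted to $-\ell,-\ell+2,\dots,\ell$. A particle with $x=\beta E$ has speed $v=\sqrt{1-\mu^2/x^2}$, and $E_{j+k}-E_j\to kv$. The $3j$ symbols reduce to the Fourier coefficients of the Legendre polynomial,

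$$
P_\ell(\cos\theta)=\sum_kc_{\ell k}e^{ik\theta},\qquad c_{\ell k}=\alpha_{\frac{\ell+k}2}\,\alpha_{\frac{\ell-k}2},\qquad \alpha_r=4^{-r}\binom{2r}{r}.\tag{3.5}
$$

These coefficients are positive and sum to one. We set $c_{\ell0}=0$ for odd $\ell$. They appear because a particle moving on a great circle samples the $\ell$-th harmonic at the frequencies $kv$.

Appendix B shows that $4\pi TD_\ell(z)\to\epsilon_\ell(z)$, where

$$
\epsilon_\ell(z)=\frac{\kappa}{2\mu}+\int_\mu^\infty dx\,\frac{n}{x^2}+\int_\mu^\infty dx\,\frac{|n'|}{x}\sum_kc_{\ell k}\frac{k^2v^2}{k^2v^2-z^2}.\tag{3.6}
$$

For real $z>\ell$ the last term is negative. If it cancelled the first two, there would be an undamped collective mode. To compare the terms, we eliminate $\kappa$ with the gap equation (2.6) and integrate by parts:

$$
\frac{\kappa}{2\mu}+\int_\mu^\infty dx\,\frac n{x^2}=\int_\mu^\infty dx\,n\,\frac{d}{dx}\left(\frac x{\mu^2}-\frac1x\right)=\int_\mu^\infty dx\,\frac{|n'|}{x}\,\frac{v^2}{1-v^2}.\tag{3.7}
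$$

All terms are now integrals against the same positive measure. We change variables using $dx/x=v\,dv/(1-v^2)$ and define

$$
h(v)=\frac{1}{(1-v^2)^2}\left|n'\!\left(\frac{\mu}{\sqrt{1-v^2}}\right)\right|\quad\text{for }|v|<1,\qquad h(v)=0\quad\text{for }|v|\geq1.\tag{3.8}
$$

Combining Eqs. (3.6) and (3.7) over a common denominator gives our main formula,

$$
\boxed{\ \epsilon_\ell(z)=\int_0^1dv\,v^3h(v)\sum_kc_{\ell k}\,\frac{z^2-k^2}{z^2-k^2v^2}\ }\tag{3.9}
$$

The normalized correlator has the limit

$$
R_\ell(z)\equiv\lim_{N\to\infty}\frac{G_\ell(z)-g}{\mathcal N}=-\frac1{\epsilon_\ell(z)},\qquad \mathcal N=4\pi TZ.\tag{3.10}
$$

The coupling, the temperature and the eigenvalue distribution enter only through $h$. By Eq. (2.7), $h$ is even, positive and analytic on $(-1,1)$, and it vanishes with all its derivatives at $v=\pm1$. We denote its moments by $M_p=\int_0^1dv\,v^ph(v)$.

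## 4 Evanescent modes

For $\ell=0$, Eq. (3.9) is the constant $M_3$, so the response is instantaneous on the AdS time scale. From now on $\ell\geq1$. All these harmonics can be expressed through the dipole:

$$
\begin{gathered}
\epsilon_\ell(z)=c_{\ell0}M_3+2\sum_{k>0}c_{\ell k}\,\epsilon_1(z/k),\qquad \epsilon_1(z)=(z^2-1)I(z),\\
I(z)=\int_0^1dv\,\frac{v^3h(v)}{z^2-v^2}=\frac12\int_{-1}^1dv\,\frac{v|v|h(v)}{z-v}.
\end{gathered}\tag{4.1}
$$

The function $v|v|h(v)$ has compact support, is continuously differentiable, and is smooth except at $v=0$. Its Cauchy transform, and hence $\epsilon_\ell$, is therefore continuous on the closed upper half plane and smooth there except at $z=0$. At infinity $\epsilon_\ell=M_3+O(z^{-2})$. For $\omega>0$,

$$
\mathrm{Im}\,\epsilon_\ell(\omega+i0)=\pi\sum_{k>0}c_{\ell k}\,\frac{\omega^2}{k^2}\left(1-\frac{\omega^2}{k^2}\right)h\!\left(\frac\omega k\right),\tag{4.2}
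$$

and the imaginary part is odd in $\omega$.

An undamped or unstable mode would be a zero of $\epsilon_\ell$ in the closed upper half plane. There are four cases to examine.

- **$z^2$ not real.** By Eq. (3.6), $\mathrm{Im}\,\epsilon_\ell$ is a strictly positive multiple of $\mathrm{Im}\,z^2$, so there is no zero.
- **$z^2\leq0$.** Every term in Eq. (3.9) is positive. In particular,
$$
\epsilon_\ell(0)=c_{\ell0}M_3+(1-c_{\ell0})M_1>0.\tag{4.3}
$$
- **$z=\omega$ real, with $0<|\omega|<\ell$.** No term in Eq. (4.2) is negative, and the term $k=\ell$ is strictly positive. Again there is no zero.
- **$z=\omega$ real, with $|\omega|\geq\ell$.** No term in Eq. (3.9) is negative, and a term vanishes only if $|k|=|\omega|$. A zero thus requires $|\omega|=\ell$ and the absence of terms with $|k|<\ell$. This happens only for $\ell=1$.

Hence *the only zeros are $z=\pm1$ at $\ell=1$*. Apart from the delta functions that these produce, the spectral density is the continuous function

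$$
\mathrm{Im}\,R_\ell(\omega+i0)=\frac{\pi}{|\epsilon_\ell(\omega+i0)|^2}\sum_{k>0}c_{\ell k}\,\frac{\omega^2}{k^2}\left(1-\frac{\omega^2}{k^2}\right)h\!\left(\frac\omega k\right),\qquad\omega>0.\tag{4.4}
$$

It is strictly positive for $\omega<\ell$ and zero for $\omega>\ell$. Each evanescent line $\omega=k$ of the free theory has spread over the interval $(0,k)$. The pair states, which made up the AdS normal modes, now lie at $\omega\geq2m\sim\sqrt N$.

## 5 General behavior of two-point correlation functions

Appendix B shows that the limit (3.10) also holds in the time domain, after smearing with any smooth function of compact support in $t$. In this section we take $\ell\geq2$.

### 5.1 Response functions: Power law decay

The function $R_\ell(z)+1/M_3$ is analytic in the upper half plane, continuous up to the real axis, and $O(z^{-2})$ at infinity. Consequently, for $t>0$,

$$
R_\ell(t)=\frac2\pi\int_0^\infty d\omega\,F(\omega)\sin\omega t,\qquad F(\omega)=\mathrm{Im}\,R_\ell(\omega+i0).\tag{5.1}
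$$

By Section 4, $F$ vanishes for $\omega\geq\ell$ and is smooth for all $\omega>0$, including the thresholds $\omega=k$. The late time behavior is therefore controlled by $\omega=0$.

Near the origin $h$ is analytic in $v^2$. Using $v^2$ as the integration variable in Eq. (4.1), we see that $I(z)-\frac12z^2h(z)\log(-z^2)$ is analytic in $z^2$. Thus

$$
\epsilon_\ell(z)=A(z^2)-z^2B(z^2)\log(-z^2),\qquad B(0)=|n'(\mu)|\,s_\ell,\qquad s_\ell\equiv\sum_{k>0}\frac{c_{\ell k}}{k^2},\tag{5.2}
$$

where $A$ and $B$ are real analytic near zero and $A(0)=\epsilon_\ell(0)$. For small $\omega>0$ this gives

$$
F(\omega)=\frac{\pi\omega^2B}{(A-2\omega^2B\log\omega)^2+\pi^2\omega^4B^2}.
$$

It follows that $F(0)=0$, that $F''(0^+)=2\pi B(0)/A(0)^2$, and that $F^{(4)}=O(\log\omega)$ is integrable. Four integrations by parts yield

$$
\int_0^\infty d\omega\,F\sin\omega t=-\frac{F''(0^+)}{t^3}+\frac1{t^4}\int_0^\infty d\omega\,F^{(4)}\sin\omega t,\tag{5.3}
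$$

and we obtain

$$
\boxed{\ R_\ell(t)=-\frac{4\,|n'(\mu)|\,s_\ell}{\epsilon_\ell(0)^2}\,\frac1{t^3}+O(t^{-4})\ }\tag{5.4}
$$

The coefficient never vanishes, so the exponent is sharp. It involves $n'$ at the bottom of the one-particle spectrum, because the slowest particles are the last to dephase. For example, $R_2(t)\simeq-6|n'(\mu)|\,(3M_1+M_3)^{-2}\,t^{-3}$.

### 5.2 Symmetrized correlators: Late time plateau

The real part of the time ordered correlator is $C_\ell(t)=\frac12\langle\{\mathcal O_\ell(t),\mathcal O_\ell(0)\}\rangle=\int dC_\ell(\omega)\,e^{-i\omega t}$. It can contain a constant that the commutator does not see. To keep track of this constant, we use the KMS condition in the form

$$
\frac{G_\ell(z)-G^E_\ell}{z}=\int dC_\ell(\omega)\,\frac{2\tanh(\beta\omega/2)}{\omega}\,\frac1{\omega-z}.\tag{5.5}
$$

Here $G_\ell^E$ is the Euclidean correlator at zero Matsubara frequency, and the integral is taken symmetrically in $\omega$.

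At zero Matsubara frequency the transition terms with $j=j'$ also contribute (Appendix B). The fraction in Eq. (3.6) is then replaced by one for all $k$, including $k=0$. This turns $\epsilon_\ell$ into $M_3+(M_1-M_3)=M_1$.

At fixed $\omega$ we have $2\tanh(\beta\omega/2)/\omega\to\beta$. The spectral measure of $\beta C_\ell/\mathcal N$ therefore converges to the measure with Stieltjes transform $(R_\ell(z)+1/M_1)/z$. That measure consists of the density $F(\omega)/\pi\omega$ and an atom at $\omega=0$ of weight $1/\epsilon_\ell(0)-1/M_1$. By Eq. (5.1), the density contributes $\int_t^\infty dt'R_\ell(t')$ to the correlator. Hence

$$
\lim_{N\to\infty}\frac{\beta C_\ell(t)}{\mathcal N}=\frac{c_{\ell0}(M_1-M_3)}{M_1\,\epsilon_\ell(0)}-\frac{2\,|n'(\mu)|\,s_\ell}{\epsilon_\ell(0)^2}\,\frac1{t^2}+O(t^{-3}).\tag{5.6}
$$

For odd $\ell\geq3$ the correlator decays to zero. For even $\ell$ a positive constant remains. At infinite $N$ each particle keeps its orbital plane, and only even harmonics have a non-zero average over a great circle.

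### 5.3 Weak coupling: Loss of recurrences

Eq. (5.4) holds for arbitrarily small $\eta$, whereas the correlator at $\eta=0$ is periodic. To see how the two fit together, let $\eta\to0$ at fixed $b$. Eq. (2.6) gives $\mu\simeq\frac{\sqrt\eta}{2\pi}\int_0^\infty n\,dx$. Near a free line $k>0$, we set $z^2=k^2(1+\mu^2\xi)$ in Eq. (3.9). For $\mathrm{Im}\,\xi>0$,

$$
\mu^2\epsilon_\ell(z)\to\int_0^\infty dx\,x\,|n'(x)|\left(1-\frac{2c_{\ell k}}{1+\xi x^2}\right).\tag{5.7}
$$

The right hand side is independent of $\eta$ and has a cut along $\xi<0$. The line is thus broadened on the scale $k\mu^2$, which corresponds to a dephasing time proportional to $1/\eta$. The limits $\eta\to0$ and $t\to\infty$ do not commute, as was argued for matrix theories in [2].

## 6 The dipole mode

For $\ell=1$, Eq. (4.1) gives $R_1(z)=1/[(1-z^2)I(z)]$. The function $I$ has no zeros in the closed upper half plane and is smooth near $z=\pm1$. Subtracting the pole term $1/[(1-z^2)I(1)]$ leaves a function with all the properties used in Section 5.1. Therefore

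$$
R_1(t)=\frac{\sin t}{I(1)}-\frac{2|n'(\mu)|}{M_1^2}\,\frac1{t^3}+O(t^{-4}).\tag{6.1}
$$

Returning to the variable $x$, integrating by parts and using the gap equation, we find

$$
I(1)=\frac1{\mu^4}\int_\mu^\infty dx\,|n'|\,x(x^2-\mu^2)=\frac1{\mu^4}\left(3\int_\mu^\infty dx\,x^2n-\frac{\kappa\mu^3}2\right).\tag{6.2}
$$

The same combination appears in the energy $\mathcal E$ of the thermal state. Thermal particles and antiparticles contribute $2N\sum_j(2j+1)E_jn_j\to4NT^3\int_\mu^\infty x^2n\,dx$. The zero point energy, renormalized as in Eq. (2.3), contributes $-\frac23Nm^3$. The auxiliary fields contribute $4\pi N(\frac13\eta u^3-m^2u)=-\frac23(\kappa-1)Nm^3$, a term that is absent in the critical model. The sum is

$$
\mathcal E=\tfrac43\,NT^3\mu^4\,I(1).\tag{6.3}
$$

In both models $4ZNm^4=\Delta^2\langle\mathcal O\rangle^2$. Restoring the factor $\mathcal N$, we obtain for the undamped part of the response

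$$
G_1(t)\big|_{\rm undamped}=\frac{4\pi}{3}\,\frac{\Delta^2\langle\mathcal O\rangle^2}{\mathcal E}\,\sin t.\tag{6.4}
$$

Freivogel, McGreevy and Suh [17] pointed out that every conformal field theory on a sphere has an undamped dipole oscillation, dual to the motion of a black hole about the center of AdS. It is generated by conformal generators $L_+$ and $L_-=L_+^\dagger$ along the polar axis, which obey $[H,L_+]=L_+$ and $[L_-,L_+]=2H$. We can compute the weight that this symmetry requires.

Let $\mathcal O^+$ be the part of $\mathcal O_1$ that raises the energy by exactly one unit. It contributes $2\langle[\mathcal O^{+\dagger},\mathcal O^+]\rangle\sin t$ to $G_1(t)$. On operators that raise the energy by one unit, $\langle[X^\dagger,Y]\rangle=(1-e^{-\beta})\langle X^\dagger Y\rangle$ is an inner product. Up to a phase, $[L_-,\mathcal O]$ equals $\Delta\cos\theta\,\mathcal O$ plus derivative terms with vanishing thermal expectation value. The Cauchy–Schwarz inequality then gives

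$$
2\langle[\mathcal O^{+\dagger},\mathcal O^+]\rangle\geq\frac{2\,|\langle[L_-,\mathcal O_1]\rangle|^2}{\langle[L_-,L_+]\rangle}=\frac{4\pi}3\,\frac{\Delta^2\langle\mathcal O\rangle^2}{\mathcal E}.\tag{6.5}
$$

Eq. (6.4) saturates this bound, so the surviving oscillation is entirely the rigid motion. The agreement also checks Eq. (3.9), including its normalization, for all couplings and eigenvalue distributions.

## 7 Discussion

We have shown that interacting vector singlet models relax on the sphere at temperatures of order $\sqrt N$. After a scalar perturbation is switched off, the linear response of $\mathcal O$ dies out, except for the rigid motion of the bulk object. In the free models of [6], decay is confined to a fraction of one AdS period. Here it continues indefinitely at large $N$, in the dimension where the higher spin dual is best understood. An arbitrarily small conformal change in the boundary condition of the bulk scalar is enough.

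The solution also shows where the analogy with black holes in Einstein gravity ends.

- The decay is a power law rather than an exponential.
- There is no absorption at fixed $\omega>\ell$. A horizon, in contrast, produces spectral weight at all frequencies [3]. Evanescent modes and late time decay can therefore both occur without this property of a horizon.
- The plateau in Eq. (5.6) shows that the state retains some static information. The relaxation is dephasing, and falls short of full thermalization.

Our results concern frequencies that stay finite as $N\to\infty$, and are derived from the saddle point and its Gaussian fluctuations. We have not bounded higher orders in $1/N$, but their importance can be estimated. The constituents acquire a collision rate of order $T/N\sim N^{-1/2}$ [14, 15]. The transition frequencies $E_{j+k}-E_j$ have a spacing of order $1/T\sim N^{-1/2}$. Both scales vanish in the limit (2.5), and at large finite $N$ we expect them to matter at times of order $\sqrt N$.

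It would be interesting to follow the correlators through that time scale, where collisions should erode the plateau. Chern–Simons matter theories at finite 't Hooft coupling are another natural next step, since they also have thermal masses and transitions at $T\sim\sqrt N$ [11]. For adjoint matter the transition occurs at $T=O(1)$, where the one-particle levels remain well separated, so a continuum would have to arise by a different mechanism, such as that of [2].

## A Saddle point eigenvalue distributions

We show that $n'(x)<0$ for the minimizer of Eq. (2.4). The argument applies both to the discrete measure $d\nu$ and to its limit. The solutions are of the standard Gross–Witten–Wadia type, see [5, 11].

The functional (2.4) is strictly convex. Its minimum is characterized by the variation $2\sum_rr^{-1}(\rho_r-\int d\nu\,e^{-rx})\cos r\lambda$ being constant on the support of $\rho$ and no smaller elsewhere. Introduce

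$$
f(w)=1+2\sum_{r\geq1}\rho_rw^r,\qquad q=\frac{1-w}{1+w},\qquad y=\tanh\frac x2,\qquad s=\tan\frac\lambda2 .
$$

The unit disc corresponds to $\mathrm{Re}\,q>0$. On its boundary $w=e^{i\lambda}$, we have $q=-is$ and $\mathrm{Re}\,f=2\pi\rho$. The saddle point equation on the support is

$$
\mathrm{Im}\,f(e^{i\lambda})=\int d\nu\,\frac{\sin\lambda}{\cosh x-\cos\lambda}=\int d\nu\,\frac{s(1-y^2)}{s^2+y^2}.\tag{A.1}
$$

**Below the transition**, the solution is $\rho_r=\int d\nu\,e^{-rx}$. The density is smallest at $\lambda=\pi$, where $2\pi\rho=1-\int d\nu\,(1-y)$, so this solution applies when $\int d\nu\,(1-y)\leq1$. All $\rho_r$ are positive, and $n'<0$ follows from Eq. (2.2).

**Above the transition**, where $\int d\nu\,(1-y)>1$, the support is $|s|\leq a$ and

$$
f=\int d\nu\,\frac{1-y^2}{y^2-q^2}\left(y\sqrt{\frac{a^2+q^2}{a^2+y^2}}-q\right).\tag{A.2}
$$

To verify this, note that the pole at $q=y$ cancels, so $f$ is analytic and bounded in the disc. For $|s|<a$, its real part is positive and its imaginary part obeys Eq. (A.1). For $s>a$, $f$ is imaginary and $\mathrm{Im}\,f$ is smaller than the right hand side of Eq. (A.1), so the variation increases into the gap. The normalization $f=1$ at $q=1$ reads

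$$
\int d\nu\left(1-y\sqrt{\frac{a^2+1}{a^2+y^2}}\right)=1.\tag{A.3}
$$

The left hand side increases from $0$ to $\int d\nu\,(1-y)$ as $a$ runs from $0$ to $\infty$, which fixes $a$.

Rationalizing Eq. (A.2) gives

$$
f=\int d\nu\,\frac{a^2(1-y^2)}{\sqrt{a^2+y^2}\,\left(y\sqrt{a^2+q^2}+q\sqrt{a^2+y^2}\right)}.\tag{A.4}
$$

This has a strictly negative derivative for $q>0$. Since $1+2n(x')$ is the value of $f$ at $q=\tanh(x'/2)$, we again have $n'<0$.

## B Time dependent Green functions

### B.1 Wick contraction

For $0<\tau<\beta$, a component of $\Phi$ with holonomy eigenvalue $\lambda$ has the propagator

$$
\sum_j\frac{2j+1}{4\pi}P_j(\cos\theta)\,\frac{(1+n_j^+)e^{-E_j\tau}+n_j^-e^{E_j\tau}}{2E_j},\qquad n_j^\pm=\frac1{e^{\beta E_j\mp i\lambda}-1}.\tag{B.1}
$$

In the contraction of two bilinears, the second line runs in the opposite direction and has $\lambda\to-\lambda$, as in [10]. This makes the product periodic in $\tau$. (In [6] both lines carry the same phase. The difference does not affect the retarded function.)

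Projecting the product onto angular momentum $\ell$ produces $W_{\ell jj'}$. The Fourier integral in $\tau$ is evaluated with

$$
\begin{aligned}
(1+n_j^\pm)(1+n_{j'}^\mp)\left(1-e^{-\beta(E_j+E_{j'})}\right)&=1+n_j^\pm+n_{j'}^\mp,\\
n_j^\pm(1+n_{j'}^\pm)\left(1-e^{-\beta(E_{j'}-E_j)}\right)&=n_j^\pm-n_{j'}^\pm .
\end{aligned}\tag{B.2}
$$

The result is linear in the occupation numbers. Averaging over $\lambda$ replaces $n_j^\pm$ by $n_j$ and gives Eq. (3.2) at non-zero Matsubara frequencies.

The transition terms with $j=j'$ are independent of $\tau$ and contribute only at zero frequency. There, $(n_j-n_{j'})/(E_{j'}-E_j)$ is to be read as $\beta|n'(\beta E_j)|$.

### B.2 The high temperature limit

For $j'=j+k$ and integer $J=j+(\ell+k)/2\geq\ell$, the standard formula for the $3j$ symbol can be written as

$$
\begin{pmatrix}j&j'&\ell\\0&0&0\end{pmatrix}^2=\frac{c_{\ell k}}{2J+1}\,\frac{\alpha_{J-\ell}}{\alpha_J}.\tag{B.3}
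$$

At fixed $\ell$, uniformly in $j$, we then have

$$
W_{\ell jj'}=\frac{c_{\ell k}\,p_j}{2\pi}+O(1),\qquad E_{j'}-E_j=kv+O(\beta),\qquad n_j-n_{j'}=\beta kv\,|n'(x)|+O(\beta^2e^{-x}),\tag{B.4}
$$

where $x=\beta E_j$ and $v=p_j/E_j$. The second estimate uses $|d^2E/dp^2|\leq1/m$, and it is here that $\mu>0$ is essential.

The denominators of the transition terms have modulus at least $(\mathrm{Im}\,z)^2$. The errors in Eq. (B.4) therefore sum to $O(\beta^2)$ in Eq. (3.2). The remaining expressions are Riemann sums in $\beta p_j$, with integrands that fall off as $x^{-2}$ or exponentially. Using $p\,dp=E\,dE$,

$$
4\pi T\,\Pi_\ell(z)\to\int_\mu^\infty dx\,\frac{\frac12+n}{x^2}+\int_\mu^\infty dx\,\frac{|n'|}x\sum_kc_{\ell k}\frac{k^2v^2}{k^2v^2-z^2}.\tag{B.5}
$$

Adding $4\pi Tg=(\kappa-1)/2\mu$ gives Eq. (3.6).

To pass to the time domain we need a bound that is uniform in $N$. By Appendix A, $D_\ell$ is the sum of $g\geq0$ and terms $1/(\Omega^2-z^2)$ with real $\Omega$ and positive coefficients. On the line $\mathrm{Im}\,z=1$,

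$$
\mathrm{Im}\,\frac{z}{\Omega^2-z^2}=\frac{\Omega^2+|z|^2}{|\Omega^2-z^2|^2}\geq\frac{1}{|z|^2(\Omega^2+1)}.
$$

It follows that $|D_\ell(z)|\geq D_\ell(i)/|z|^3$. Since $4\pi TD_\ell(i)\to\epsilon_\ell(i)>0$, the normalized correlator is bounded on this line by a constant times $|z|^3$, uniformly in $N$.

The response to a smooth source of compact support is an integral along this line against a rapidly decreasing function. Dominated convergence then allows the limit to be taken inside the integral.

## C Consistency check on the dipole mode

Conformal symmetry requires the dipole pole to be present before the limit (2.5) is taken. We check this directly.

The summand in Eq. (3.2) can be rearranged as

$$
W_{\ell jj'}\left[\frac{1+2n_j}{4E_j}\sum_\pm\frac1{E_{j'}^2-(E_j\pm z)^2}+(j\leftrightarrow j')\right].\tag{C.1}
$$

For $\ell=1$ only $j'=j\pm1$ contribute, and $W_{1,j,j+1}=(j+1)/4\pi$. At $z=1$, the inner sum equals $-p_j/m^2$ for $j'=j+1$ and $+p_j/m^2$ for $j'=j-1$. Let $\gamma_j=p_j(1+2n_j)/E_j$, so that $\gamma_j-1=O(j^{-2})$. Summation by parts gives

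$$
\Pi_1(1)=\frac1{8\pi m^2}\sum_{j\geq0}(j+1)(\gamma_{j+1}-\gamma_j)=-\frac1{8\pi m^2}\sum_{j\geq0}(\gamma_j-1)=-\frac u{2m^2}=-g.\tag{C.2}
$$

Thus $D_1(1)=0$ holds exactly for the discrete sums in both models, as a consequence of the gap equation.
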